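\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{Fano degrees and the graph of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Ran--Clemens bounds on the anticanonical degree
of a Fano variety $X$ of Picard number one. The bounds come from a count of
monomials at one point of $C\times X$, where $C$ is a curve section of $X$.
The hypothesis of $1$-canonical singularities is not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Unipolar varieties}

We reprove the main theorem of Ran and Clemens \cite{RC}, keeping their
terminology. Varieties are complex and irreducible, and $Z'$ denotes the
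smooth locus of $Z$.

\begin{definition}
A normal $\Q$-factorial projective variety $X$ of dimension $n$ is a
\textit{unipolar $\Q$-Fano variety} if $-K_X$ is ample and the numerical
classes of Weil divisors are the integer multiples of the class of one ample
Weil divisor $D_X$.
\end{definition}

\noindent The \textit{Weil index} $i_X$ is defined by $-K_X\equiv i_XD_X$,
and $t_X$ denotes the Cartier index of $D_X$.

\subsection{Slopes}

Let $H$ be a sufficiently high very ample multiple of $D_X$, and let
$C\subseteq X'$ be the smooth curve cut out by $n-1$ general members of
$|H|$. The slope of a torsion-free sheaf $E$ is
$c_1(E)\cdot C/\operatorname{rk}E$. We write $\mu_{\min}(E)$ for the last
slope in its Harder--Narasimhan filtration, which is also the least slope of
a nonzero torsion-free quotient. For the tangent sheaf $T_X=\Omega_X^\vee$,
when $\mu_{\min}(T_X)>0$, put
\begin{equation*}
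\lambda_X=\frac{C\cdot(-K_X)}{\mu_{\min}(T_X)}.
\end{equation*}
This ratio does not depend on which multiple $H$ is chosen.

\subsection{The theorem}

\begin{theorem}\label{main}
Let $X$ be a unipolar $\Q$-Fano variety of dimension $n$.

i) If $X$ is log-terminal, then $\mu_{\min}(T_X)>0$,
$\lambda_X\leq n\,i_X$, and
\begin{equation*}
(-K_X)^n\leq\Bigl(\frac{n+1}{n}\lambda_X\Bigr)^n
\leq\bigl(\max\{2\lambda_X,i_X\}\bigr)^n
\leq\bigl(\max\{2\lambda_X,t_X(n+1)\}\bigr)^n.
\end{equation*}

ii) If $T_X$ is semistable, then, with no further condition on the
singularities, $\lambda_X=n$ and
\begin{equation*}
(-K_X)^n\leq(n+1)^n\leq\bigl(\max\{2n,t_X(n+1)\}\bigr)^n.
\end{equation*}
\end{theorem}

The bounds of \cite{RC} are those involving a maximum, and part i) is stated
there under the extra hypothesis that $X$ is $1$-canonical. One clause has
had to be corrected. The arXiv text of \cite{RC} has $\lambda_X\leq i_X$
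where we have $\lambda_X\leq n\,i_X$, and as printed this is false. Indeed
$\mu_{\min}(T_X)$ is at most the slope of $T_X$, so $\lambda_X\geq n$, while
a smooth quartic threefold has $i_X=1$. The corrected inequality is an
equality in this example, and the factor $n$ does appear in Ran's companion
paper \cite[Theorem 1]{Ra}.

In \cite{RC} and \cite{Ra} the degree is bounded through slope estimates for
sheaves of differential operators, extended in turn to higher rank and to
higher order. The simplest later argument known to us is that of Lyu and
Zhang \cite{LZ}; a close relative is in Datar and Seshadri
\cite[Proposition 4.1]{DS}. Lyu and Zhang prove the bound $(n+1)^n$ for Fano
manifolds with semistable tangent bundle and indicate how to allow
singularities. Their method adapts to $\mu_{\min}$, so we claim no novelty
for the constants in Theorem \ref{main}. It also bounds each $h^0(-kK_X)$ and
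settles the case of equality, which we do not attempt. Both papers map a whole
linear system into a jet bundle and filter it. Determinants of the graded
pieces bound the mean order of vanishing from above, and a separate
combinatorial inequality bounds it from below.

Here we pass to $C\times X$, where it suffices to look at one section at a
time. The graph of $C\hookrightarrow X$ has normal bundle $T_X|_C$. The
leading term of a section along the graph limits its weighted order at a
point, and counting monomials then gives the degree bound. Jet bundles,
determinants and averaging all drop out, and we use only the two textbook
facts on slopes that \cite{RC} and \cite{LZ} also use. This argument, which
includes all of part ii), occupies \S\S\ref{slopes}, \ref{count} and
\ref{end}, and can be read first. Expanding sections along a subvariety with
positive normal bundle is an old idea \cite{Ha}, and passing to the graph of
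a curve is a device used for foliations by Bogomolov and McQuillan \cite{BM}.
An inequality shaped like Lemma \ref{key}, for curves through several general
points, is due to Fano and to Pirio and Russo \cite[\S3]{PR}.

Part i) also requires $\mu_{\min}(T_X)>0$. For log-terminal $\Q$-Fano
varieties of any Picard number this is essentially due to Ou \cite{Ou}. The
proof in \cite[Proposition 3.6]{LL} combines his generic nefness theorem,
rational connectedness, and the results of \cite{GKKP} on extending forms.
For Picard number one we give a direct proof in
\S\S\ref{forms}--\ref{positive} which needs none of these, nor the minimal
model program. As in \cite{RC}, a non-positive quotient of $T_X$ gives a
twisted $p$-form. We rule it out by a cyclic cover and Hodge symmetry, in the
manner of Bogomolov \cite{Bo}. To deal with the singularities we cut down to
dimension $p+1$. There a $p$-form is locally a vector field, and it extends
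to a resolution by an argument of Greb, Kebekus and Kov\'acs \cite{GKK}.

\section{Standard facts on singularities}\label{facts}

The following are needed for part i) only. In (a)--(c), $Z$ is a log-terminal
projective variety.

\smallskip
(a) \textit{Rationality} \cite[Theorem 5.22]{KM}. For a resolution $Y\to Z$
we have $H^j(\cO_Y)=H^j(\cO_Z)$ for all $j$.

\smallskip
(b) \textit{Kawamata--Viehweg vanishing.} Let $G$ be a $\Q$-Cartier Weil
divisor on $Z$. Then $H^j(\cO_Z(G))=0$ for $j>0$ if $G-K_Z$ is ample, and for
$j<\dim Z$ if $-G$ is ample. The first statement is
\cite[Theorem 1-2-5]{KMM}. The second is its Serre dual, $\cO_Z(G)$ being
Cohen--Macaulay \cite[Corollary 5.25]{KM}.

\smallskip
(c) \textit{Sections and covers} \cite[5.17, 5.20]{KM}. A general member $B$
of a free linear system on $Z$ is log-terminal. So is any normal variety
$Z_1$ with a finite surjection $\pi:Z_1\to Z$ such that
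$K_{Z_1}=\pi^*(K_Z+cB)$, where $0\leq c<1$.

\smallskip
(d) \textit{Index-one covers} \cite[5.19--5.21]{KM}. Locally, a log-terminal
variety has a finite cover, \'etale over the smooth locus, which has
canonical singularities and trivial canonical sheaf.

\smallskip
(e) \textit{Equivariant resolution} \cite[Corollary 4.7]{GKK}. A vector field
on a normal variety lifts to a regular vector field on its functorial
resolution. (The reason is that its local flow lifts.)

\section{The Weil index}

The next lemma is the Kobayashi--Ochiai argument, also used in \cite{RC}.

\begin{lemma}\label{index}
If $X$ is a log-terminal unipolar $\Q$-Fano variety, then
$i_X\leq t_X(n+1)$.
\end{lemma}

\begin{proof}
Otherwise, for $a=1,\dots,n+1$, both halves of (b) apply to $G=-at_XD_X$.
Then $\chi(\cO_X(-at_XD_X))$, a polynomial in $a$ of degree exactly $n$, has
$n+1$ roots.
\end{proof}

\section{Slopes on a curve}\label{slopes}

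A semistable torsion-free sheaf on a normal projective variety remains
semistable on a general complete intersection curve of sufficiently high
degree. This is the restriction theorem of Mehta--Ramanathan and Flenner
\cite[Theorem 7.1.1]{HL}. Applied to the Harder--Narasimhan quotients of
$T_X$, it gives
\begin{equation}\label{restrict}
\mu_{\min}(T_X|_C)=\mu_{\min}(T_X).
\end{equation}

On a smooth complex projective curve, tensor products of semistable bundles
are semistable \cite[Theorem 3.1.4]{HL}. So for any bundle $N$ on the curve
and any $j\geq0$, the bundle $N^{\otimes j}$ has a filtration whose quotients
are semistable of slope at least $j\mu_{\min}(N)$. Since $S^jN^\vee$ embeds
in $(N^{\otimes j})^\vee$, it follows that for a line bundle $P$
\begin{equation}\label{tensor}
H^0(S^jN^\vee\otimes P)\neq0\quad\Longrightarrow\quad
\deg P\geq j\mu_{\min}(N).
\end{equation}

\section{Counting sections along a curve}\label{count}

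\begin{lemma}\label{key}
Let $Y$ be a projective variety of dimension $n+1$, and let
$\Gamma\subseteq Y'$ be a smooth connected projective curve whose normal
bundle $N$ has $\mu:=\mu_{\min}(N)>0$. Then every ample Cartier divisor $A$
on $Y$ satisfies
\begin{equation*}
A^{n+1}\leq\frac{(A\cdot\Gamma)^{n+1}}{\mu^n}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $d=A\cdot\Gamma$. Fix a point $y\in\Gamma$, a trivialization of
$\cO_Y(A)$ near $y$, and local coordinates $w,z_1,\dots,z_n$ centered at $y$
in which $\Gamma=\{z=0\}$.

Let $s$ be a nonzero section of $\cO_Y(kA)$, and let $j$ be its order of
vanishing along $\Gamma$. Its leading term along $\Gamma$ is a nonzero
section
\begin{equation*}
\bar s\in H^0\bigl(\Gamma,\,S^jN^\vee\otimes\cO_\Gamma(kA)\bigr),
\end{equation*}
given near $y$ by the part of the Taylor series of $s$ of degree $j$ in $z$.
Let $a$ be the order of vanishing of $\bar s$ at $y$. Then \eqref{tensor},
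with $P=\cO_\Gamma(kA)(-ay)$, gives $kd-a\geq j\mu$. So the Taylor series of
$s$ contains, with nonzero coefficient, a monomial
$w^az_1^{b_1}\cdots z_n^{b_n}$ such that
\begin{equation}\label{simplex}
a+\mu(b_1+\dots+b_n)\leq kd.
\end{equation}

The linear map sending a section to its coefficients at the monomials
\eqref{simplex} is therefore injective. These monomials are the lattice
points of a simplex with edges $kd,\,kd/\mu,\dots,kd/\mu$ along the axes, so
\begin{equation*}
h^0(\cO_Y(kA))\leq\frac{d^{n+1}}{\mu^n}\cdot\frac{k^{n+1}}{(n+1)!}+O(k^n).
\end{equation*}
As $A$ is ample, the left side is $A^{n+1}k^{n+1}/(n+1)!+O(k^n)$. Let
$k\to\infty$.
\end{proof}

\section{Forms on the smooth locus}\label{forms}

The first lemma is a case of \cite[Theorem 1.1]{GKK}. We include its short
proof.

\begin{lemma}\label{extend}
Let $Z$ be log-terminal of dimension $p+1$, and let $Y\to Z$ be a resolution.
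Every regular $p$-form $\alpha$ on $Z'$ is regular on $Y$.
\end{lemma}

\begin{proof}
The question is local on $Z$, so we may take a cover $Z_1\to Z$ as in (d) and
a generator $\sigma$ of $\omega_{Z_1}$. Over $Z'$ the pull-back of $\alpha$
is the contraction $\iota_v\sigma$ with a unique vector field $v$, and $v$
extends to $Z_1$ by normality. On the functorial resolution $Y_1$ of $Z_1$,
the field $v$ is regular by (e), and $\sigma$ is regular because $Z_1$ is
canonical. So $\alpha$ is regular on $Y_1$, and hence on a resolution $Y_2$
of $Z_1$ which maps to both $Y_1$ and $Y$.

Suppose $\alpha$ had a pole along a prime divisor of $Y$. At a general point
of a divisor of $Y_2$ dominating it, the map $Y_2\to Y$ has the local form
$(u,x_1,\dots,x_p)\mapsto(u^e,x_1,\dots,x_p)$. For $r\geq1$ both $u^{-er}$
and $u^{-er}d(u^e)$ have poles, so $\alpha$ would have a pole on $Y_2$.
\end{proof}

\begin{lemma}\label{hodge}
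Let $Z$ be a log-terminal projective variety and let $0<p<\dim Z$. If
$H^p(\cO_Z)=0$, then $H^0(Z',\Omega^p_{Z'})=0$.
\end{lemma}

\begin{proof}
We use induction on $\dim Z$. If $\dim Z=p+1$, take a projective resolution
$Y$. Lemma \ref{extend}, Hodge symmetry and (a) give
\begin{equation*}
h^0(\Omega^p_{Z'})\leq h^0(\Omega^p_Y)=h^p(\cO_Y)=h^p(\cO_Z)=0.
\end{equation*}

If $\dim Z>p+1$, let $W$ be a general hyperplane section. It is log-terminal
by (c), and $W'=W\cap Z'$. In the exact sequence
\begin{equation*}
H^p(\cO_Z)\to H^p(\cO_W)\to H^{p+1}(\cO_Z(-W))
\end{equation*}
the last group vanishes by (b). So $H^p(\cO_W)=0$, and by induction any
$p$-form $\alpha$ on $Z'$ restricts to zero on $W'$. As $W$ varies, this says
that at a general point $z$ the form $\alpha$ vanishes on a general
hyperplane of $T_zZ$. Since $p<\dim Z$, we get $\alpha=0$.
\end{proof}

\section{Quotients of the tangent sheaf}\label{positive}

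\begin{lemma}\label{pos}
If $X$ is a log-terminal unipolar $\Q$-Fano variety, then every nonzero
torsion-free quotient $Q$ of $T_X$ has $c_1(Q)\cdot C>0$.
\end{lemma}

\begin{proof}
Suppose $c_1(Q)\cdot C\leq0$. Then $Q\neq T_X$, so the rank $p$ of $Q$
satisfies $0<p<n$. Write $(\bigwedge^pQ)^\vee=\cO_X(M)$. The Weil divisor $M$
is ample or numerically trivial, and dualizing
$\bigwedge^pT_X\to\bigwedge^pQ$ gives an injection
\begin{equation*}
\cO_{X'}(M)\hookrightarrow\Omega^p_{X'}.
\end{equation*}
For each $j\geq0$, either $jM$ or $-jM-K_X$ is ample. So by (b)
\begin{equation}\label{van}
H^p(\cO_X(-jM))=0\qquad(j\geq0).
\end{equation}

Some positive multiple $mM$ is Cartier and free. This is clear if $M$ is
ample. If $M\equiv0$, take any Cartier multiple. By (b) and the numerical
invariance of the Euler characteristic,
$h^0(mM)=\chi(mM)=\chi(\cO_X)=1$, so $mM\sim0$.

Take a general $B\in|mM|$, which is zero if $M\equiv0$, and form the cyclic
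cover branched along $B$ \cite[2.52]{KM}:
\begin{equation*}
\pi:Z=\operatorname{Spec}_X\bigoplus_{j=0}^{m-1}\cO_X(-jM)\longrightarrow X.
\end{equation*}
By Bertini's theorem $U=\pi^{-1}(X')$ is smooth, and since the summands are
reflexive, $Z$ is normal. Also $K_Z=\pi^*(K_X+\frac{m-1}{m}B)$, so the
connected components of $Z$ are log-terminal by (c). By \eqref{van},
$H^p(\cO_Z)=0$. Lemma \ref{hodge} now shows that $Z'$ carries no nonzero
$p$-form. Neither does $U$, whose complement has codimension at least two.

But the $m$-th root of the equation of $B$ is a section of
$\pi^*\cO_{X'}(M)$ which vanishes only over $B$. As $\pi$ is generically
\'etale, the composition
\begin{equation*}
\cO_U\to\pi^*\cO_{X'}(M)\to\pi^*\Omega^p_{X'}\to\Omega^p_U
\end{equation*}
is a nonzero $p$-form on $U$, a contradiction.
\end{proof}

\section{Completion of the proof of the Theorem}\label{end}

\subsection{Positivity of the minimal slope}

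In case ii), semistability says that
$\mu_{\min}(T_X)=C\cdot(-K_X)/n$. This is positive, and $\lambda_X=n$.

In case i), let $Q$ be the last Harder--Narasimhan quotient of $T_X$. By
Lemma \ref{pos}, $c_1(Q)$ is numerically a positive integer multiple of
$D_X$. Hence
\begin{equation*}
\mu_{\min}(T_X)\geq\frac{C\cdot D_X}{n}=\frac{C\cdot(-K_X)}{n\,i_X}>0,
\end{equation*}
and so $\lambda_X\leq n\,i_X$.

\subsection{The graph}

In either case, let $Y=C\times X$ and let $\Gamma\subseteq C\times X'$ be the
graph of the inclusion of $C$. Its normal bundle is $T_X|_C$, so by
\eqref{restrict} Lemma \ref{key} applies with $\mu=\mu_{\min}(T_X)$. Choose
$r>0$ such that $L=-rK_X$ is Cartier, and take the ample divisor
\begin{equation*}
A=\mathrm{pr}_C^*(L|_C)+n\,\mathrm{pr}_X^*L.
\end{equation*}
Its intersection numbers are
\begin{equation*}
A\cdot\Gamma=(n+1)(L\cdot C),\qquad
A^{n+1}=(n+1)(L\cdot C)\,n^nL^n.
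\end{equation*}

\subsection{The bounds}

After cancelling $(n+1)(L\cdot C)$, Lemma \ref{key} reads
\begin{equation*}
n^nL^n\leq\Bigl(\frac{(n+1)(L\cdot C)}{\mu_{\min}(T_X)}\Bigr)^n,
\qquad\text{that is,}\qquad
(-K_X)^n\leq\Bigl(\frac{n+1}{n}\lambda_X\Bigr)^n.
\end{equation*}
This is the first degree bound in both i) and ii). The others follow from
$n+1\leq2n$ and, for the last one in i), from Lemma \ref{index}. \qed

\end{document}
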